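# EXACT ADAPTIVE MINIMAX WAVELET REGRESSION WITH AN UNKNOWN ERROR DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We construct a wavelet regression estimator that is asymptotically minimax, including the constant, without knowing either the smoothness of the regression function or the distribution of the errors. Suppose the errors have finite Fisher information $I$ and a positive density at their median. Then the maximum risk of the estimator over a Besov ball is asymptotic to the minimax risk with the error distribution known, and to the minimax risk under Gaussian errors of variance $1/I$. This holds for every Besov ball of positive smoothness over which uniformly consistent estimation from an equally spaced sample is possible. No moment or symmetry condition is imposed. If the regression function is wanted only up to an additive constant, the condition at the median can be dropped as well.

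The construction rests on a family of location statistics that are nearly efficient for every error distribution and are stable under perturbation of the data.

*Key words and phrases.* Adaptivity, Besov ball, Fisher information, minimax constant, nonparametric regression, robust estimation, wavelets.

## 1. Introduction

Consider the regression model

$$Y_i=f(i/n)+\xi_i,\qquad i=1,\dots,n,\tag{1}$$

where the errors are i.i.d. with an unknown distribution $F$. Since $F$ may have arbitrarily heavy tails, the level of $f$ is fixed by requiring $F$ to have median zero.

Brown, Cai and Zhou (2008) estimated $f$ by block thresholding the wavelet transform of local medians. Their Theorem 3 assumes that the error density $h$ is positive and three times differentiable near zero and has a moment of some positive order. It gives the rate $n^{-2\alpha/(1+2\alpha)}$ over the Besov ball $B^\alpha_{p,q}(M)$ when $p\ge1$ and

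$$\frac{2\alpha^2-\alpha/3}{1+2\alpha}>\frac1p,\tag{2}$$

with an additional factor $(\log n)^{(2-p)/(p(1+2\alpha))}$ if $p<2$. For symmetric errors, Cai and Zhou (2009) relaxed (2) to $2\alpha^2/(1+2\alpha)>1/p$, with the same logarithmic factor. Both procedures work at the noise variance $1/(4h^2(0))$ of the median, which is in general larger than the inverse Fisher information $1/I(F)$.

In this paper we remove the logarithmic factor, the moment condition and the smoothness condition on $h$, and we obtain the best possible range and constant. For $\alpha>0$ and $0<p,q\le\infty$, call $(\alpha,p,q)$ *admissible* if

$$\alpha>1/p,\qquad\text{or}\qquad \alpha=1/p\ \text{ and }\ q\le1.\tag{3}$$

We show that a single estimator attains the rate $n^{-2\alpha/(1+2\alpha)}$ over every admissible ball, uniformly over a class of errors defined only by the growth of $F$ at its median. For each such $F$ with $I(F)<\infty$, its maximum risk is $1+o(1)$ times the minimax risk of a statistician who knows both $F$ and the ball. Outside (3), no estimator is uniformly consistent.

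For Gaussian noise, Donoho and Johnstone (1998) described the minimax risk over Besov balls by a minimax Bayes problem, and Zhang (2005) attained it adaptively over the whole Besov scale. Neumann and Spokoiny (1995) and Averkamp and Houdré (2005) studied wavelet thresholding with non-Gaussian errors. For Sobolev classes, sharp constants in non-Gaussian regression go back to Golubev (1992) and Efromovich (1996). The latter expresses the constant through the Fisher information of a specified likelihood. Young, Shah and Samworth (2026) use an estimated score function to adapt local polynomial regression to the error distribution. Rates under heavy tails have been obtained for quantile trend filtering by Madrid Padilla and Chatterjee (2020), for quantile neural networks by Madrid Padilla, Tansey and Chen (2020), and for known star-shaped classes with finite error variance by Li and Neykov (2026). We are not aware of an earlier result giving the exact Besov minimax risk when $F$ is unknown.

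Several ingredients are borrowed. Binning before the wavelet transform is the idea of Brown, Cai and Zhou (2008). One-step estimation with a learned score comes from the theory of adaptive estimation; see Stone (1975), Bickel (1982) and, for spline scores, Jin (1992). We minimize the risk estimate of Stein (1981) over a linear family of rules, as in Blu and Luisier (2007). We fall back on thresholding at sparse levels, as in Donoho and Johnstone (1995) and Zhang (2005).

The main technical point is that a nearly efficient bin statistic can be chosen translation equivariant and Lipschitz in the maximum norm. By equivariance, its bias is the same in all bins and is annihilated by the wavelets. By the Lipschitz property, the remaining error is controlled by the mean square of the oscillations of $f$ within bins. Using this mean square, in place of the largest oscillation, leads to the range (3).

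Section 2 introduces the bin statistics and Section 3 defines the estimator. The main results are in Section 4 and are discussed in Section 5. All proofs are in Section 6.

## 2. Efficient location statistics

Put $I(F)=\int (h')^2/h$ if $F$ has an absolutely continuous density $h$, and $I(F)=\infty$ otherwise. By Theorem 3 of Huber (1964), every distribution satisfies

$$\frac1{I(F)}=\inf\Big\{\int g^2\,dF:\ g\in C^1_c(\mathbb R),\ \int g'\,dF=1\Big\}.\tag{4}$$

Let $\mu=\mu(F)$ be the unique root of $E\tanh(\xi_1-\mu)=0$, and let $\kappa(F)=E\operatorname{sech}^2(\xi_1-\mu)>0$. Set

$$\lambda=\lceil\log n\rceil,\qquad m=\big\lceil\exp\sqrt{\log n}\,\big\rceil.\tag{5}$$

Thus $m$ grows faster than every power of $\lambda$ and more slowly than every power of $n$.

Throughout, $C$ and $c$ are positive constants and $\Lambda$ is a quantity of the form $C\lambda^C$. All three may change from line to line. A probability is *negligible* if it is at most $Ce^{-c\lambda^2}$. Statements are made for sufficiently large $n$. Unless otherwise indicated, the constants and the required size of $n$ depend on $F$ only through a lower bound for $\kappa(F)$.

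Let $\beta$ be the cubic B-spline with integer knots and support $[-2,2]$. Put $\beta_l(x)=\beta(\lambda x-l)$ and

$$\mathcal G=\Big\{\sum_{|l|\le\lambda^2}a_l\beta_l:\ |a_l|\le\lambda\Big\}.\tag{6}$$

The translates of $\beta$ are nonnegative, sum to one and reproduce linear functions. The following standard properties will be used; see de Boor (2001).

- **(G1)** Every $g\in\mathcal G$ satisfies $\|g\|_\infty\le\lambda$ and $\|g'\|_\infty+\|g''\|_\infty\le\Lambda$.
- **(G2)** If $g\in C_c^1$, then $g^{[n]}=\sum_l g(l/\lambda)\beta_l$ lies in $\mathcal G$ for large $n$. Moreover $g^{[n]}\to g$ and $(g^{[n]})'\to g'$ uniformly.
- **(G3)** For an integer $1\le\tau\le\lambda-1$, the function $g_\tau=-\sum_{|l|\le\lambda\tau+1}(l/\lambda)\beta_l$ lies in $\mathcal G$. It satisfies $g_\tau(x)=-x$ for $|x|\le\tau$, and $\|g_\tau\|_\infty\le2\tau$.

For $x\in\mathbb R^m$, let $\hat\mu(x)$ solve $\sum_i\tanh(x_i-\hat\mu)=0$, and define

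$$S_g(x)=\hat\mu(x)+\frac1m\sum_{i=1}^m g\big(x_i-\hat\mu(x)\big),\qquad g\in\mathcal G.\tag{7}$$

The statistic $\hat\mu$ is translation equivariant and nondecreasing in each coordinate. It is therefore 1-Lipschitz in the maximum norm. With (G1), this gives

$$|S_g(x+x')-S_g(x)-a|\le\Lambda\max_i|x_i'-a|,\qquad x,x'\in\mathbb R^m,\ a\in\mathbb R.\tag{8}$$

**THEOREM 1.** *Let $\xi=(\xi_1,\dots,\xi_m)$ be an i.i.d. sample from any distribution $F$. There are a set $\mathcal A\subset\mathbb R^m$ with $P(\xi\notin\mathcal A)$ negligible, constants $c_g$, and random variables $\zeta_g=\zeta_g(\xi)$ that are affine in $g\in\mathcal G$, with the following properties.*

*(i) $E\zeta_g=0$, $|\zeta_g|\le\Lambda$, and $S_g(\xi)=c_g+m^{-1/2}\zeta_g$ whenever $\xi\in\mathcal A$.*

*(ii) The smallest variance $\sigma_n^2(F)=\min_{g\in\mathcal G}E\zeta_g^2$ is at most $C$.*

*(iii) If $F_n\to F$ weakly, then $\limsup_n\sigma_n^2(F_n)\le1/I(F)$.*

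The constants $c_g$ will never have to be estimated. This is why symmetry of $F$ is not needed.

## 3. Methodology for efficient wavelet regression

We first describe the shrinkage rule used at one resolution level and then the complete procedure.

### 3.1. Wavelet shrinkage by estimated risk

Let $\phi$ and $\psi$ be compactly supported, continuously differentiable orthonormal father and mother wavelets with $\int\phi=1$. Write $\phi_{j,k}$ and $\psi_{j,k}$, $1\le k\le2^j$, for their periodized dilates and translates. The constant $1$ and the $\psi_{j,k}$, $j\ge0$, form an orthonormal basis of $L^2[0,1]$, and $\sum_k\phi_{j,k}=2^{j/2}$; see Daubechies (1992). Put

$$\theta_{j,k}=\langle f,\psi_{j,k}\rangle,\qquad \bar f=\int_0^1f,\qquad f^\circ=f-\bar f.$$

Suppose $y_1,\dots,y_N$ are noisy coefficients and $\hat\sigma^2$ estimates their variance. Up to a term free of $g$, Stein's estimate of the risk of the rule $y\mapsto y+g(y)$ is

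$$U(g)=\sum_{k=1}^N\{g^2(y_k)+2\hat\sigma^2g'(y_k)\}.\tag{9}$$

If $U(g_{\lambda-1})\le\min_{\mathcal G}U+m^{-1/4}N$, take $\hat g=g_{\lambda-1}$, which gives a thresholding rule. Otherwise let $\hat g$ minimize $U$ over $\mathcal G$.

### 3.2. The procedure

Let $T=2^J$ be the largest power of two not exceeding $n/m^2$. Put $r=\lfloor n/(mT)\rfloor-3$ and $\nu=mrT$. Then

$$m-3\le r<2m,\qquad \nu\le n,\qquad \nu/n\to1.$$

The $t$th bin $((t-1)/T,t/T]$ contains at least $(r+3)m$ design points. A *cell* is a group of $m$ observations. In each bin, fix the following disjoint parts of the sample: $r$ estimation cells, two training cells $Y'_t,Y''_t\in\mathbb R^m$, and one further observation $Y_t^*$. Write $[x]_\lambda$ for the point of $[-\lambda,\lambda]$ nearest to $x$.

*Step 1.* Let $\tilde g$ minimize

$$\hat s^2(g)=\frac m{2T}\sum_{t=1}^T\{S_g(Y_t')-S_g(Y_t'')\}^2\tag{10}$$

over $\mathcal G$, and put $\hat\sigma^2=\hat s^2(\tilde g)$.

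*Step 2.* Let $X_t$ be the average of $S_{\tilde g}$ over the $r$ estimation cells of bin $t$. Let $W$ have entries $\langle\psi_{j,k},\phi_{J,t}\rangle$, with rows indexed by $(j,k)$, $0\le j<J$. Its rows are orthonormal and are orthogonal to constant vectors. Put $y=\sqrt{mr}\,WX$.

*Step 3.* At each level $j$, apply the rule of Section 3.1 to $(y_{j,k})_k$, obtaining $\hat g_j$. Estimate $f^\circ$ by

$$\hat f_n^\circ=\sum_{j<J}\sum_k\big[\nu^{-1/2}\{y_{j,k}+\hat g_j(y_{j,k})\}\big]_\lambda\,\psi_{j,k}.\tag{11}$$

*Step 4.* Put $\hat v_t=\sqrt T\langle\hat f_n^\circ,\phi_{J,t}\rangle$ and

$$\hat c=\big[\operatorname{median}_{t\le T}(Y_t^*-\hat v_t)\big]_\lambda,\qquad \hat f_n=\hat f_n^\circ+\hat c.\tag{12}$$

**REMARK 1.** The minimizations of (9) and (10) are convex quadratic programs in $2\lambda^2+1$ variables. Ties are resolved by taking the coefficient vector of least Euclidean norm. The estimator uses no information about $f$ or $F$.

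## 4. Adaptivity, robustness and efficiency of the procedure

Fix a primary level $j_0\ge0$ and put $s=\alpha+1/2-1/p$. Let $B=B^\alpha_{p,q}(M)$ be the set of continuous periodic functions with

$$\big\|(\langle f,\phi_{j_0,k}\rangle)_k\big\|_p+\big\|(2^{js}\|\theta_j\|_p)_{j\ge j_0}\big\|_q\le M,\tag{13}$$

where $\theta_j=(\theta_{j,k})_k$. Under (3), continuity follows from (13). For a sufficiently regular wavelet, the left side of (13) is equivalent to the usual Besov norm; see Meyer (1992). We work with (13) itself and need no upper bound on $\alpha$. Define

$$R_n(\tilde f,F)=\sup_{f\in B}E\|\tilde f-f\|_2^2,\qquad R_n^*(F)=\inf_{\tilde f}R_n(\tilde f,F).$$

The estimators in the infimum may depend on $F$ and $B$.

The only condition on the errors concerns their median. For $0<\epsilon<1$, let $\mathcal F(\epsilon)$ be the class of distributions with

$$\epsilon\le\frac{F(x)-1/2}{x}\le\frac1\epsilon\qquad\text{for }0<|x|\le\epsilon.\tag{14}$$

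**ASSUMPTION (A).** $F\in\mathcal F(\epsilon)$ for some $\epsilon>0$.

When $I(F)<\infty$, the density is continuous, and (A) says just that the median is zero and $h(0)>0$. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

**THEOREM 2.** *Let $(\alpha,p,q)$ be admissible and $M>0$.*

*(i) Suppose that $F$ satisfies (A). If $I(F)<\infty$, then*

$$R_n(\hat f_n,F)\ \sim\ R_n^*(F)\ \sim\ R_n^*\big(N(0,1/I(F))\big)\ \asymp\ n^{-2\alpha/(1+2\alpha)}.\tag{15}$$

*If $I(F)=\infty$, then $R_n(\hat f_n,F)=o(n^{-2\alpha/(1+2\alpha)})$.*

*(ii) For every distribution $F$, the same conclusions hold with $f^\circ$ as the estimand and $\hat f_n^\circ$ as the estimator.*

**REMARK 2.** The proof identifies the constant. For a distribution $G$, let $\|G\|_p$ be the $L^p$ norm of $\Theta\sim G$. Let $b(G,\sigma)$ be the quadratic Bayes risk for estimating $\Theta$ from $\Theta+\sigma Z$, where $Z$ is an independent standard normal variable. Define

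$$P(u,\sigma)=\sup\ u\sum_{d\in\mathbb Z}2^d\,b(G_d,\sigma),\tag{16}$$

where the supremum is over sequences of distributions satisfying

$$\big\|\big((u2^d)^{\alpha+1/2}\|G_d\|_p\big)_{d\in\mathbb Z}\big\|_q\le M.\tag{17}$$

This is a version of the minimax Bayes problem of Donoho and Johnstone (1998). Put

$$N_n=n^{1/(1+2\alpha)},\qquad j_n=\lfloor\log_2N_n\rfloor,\qquad u_n=2^{j_n}/N_n.$$

Along any subsequence with $u_n\to u$, each of the three risks in (15) is asymptotic to $P(u,I(F)^{-1/2})\,N_n/n$.

The rate holds uniformly in the error distribution.

**THEOREM 3.** *Let $(\alpha,p,q)$ be admissible, $M>0$ and $0<\epsilon<1$. Then*

$$\sup_{F\in\mathcal F(\epsilon)}\ \sup_{f\in B^\alpha_{p,q}(M)}E\|\hat f_n-f\|_2^2\le Cn^{-2\alpha/(1+2\alpha)}.$$

The error classes of Brown, Cai and Zhou (2008) and of Cai and Zhou (2009) are contained in some $\mathcal F(\epsilon)$, and their ranges of $(\alpha,p,q)$ are admissible. Theorem 3 therefore strengthens the global risk bounds of both papers. For $p=2$, for instance, they require approximately $\alpha>0.93$ and $\alpha>0.81$, respectively, while $\alpha>1/2$ suffices here.

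The constant is also exact over classes of error distributions.

**COROLLARY 1.** *Let $(\alpha,p,q)$ be admissible, and let $\mathcal F\subset\mathcal F(\epsilon)$ be weakly compact. Suppose that $F(x)=1/2+F'(0)x+o(|x|)$ as $x\to0$, uniformly over $\mathcal F$, and that $I_*=\inf_{F\in\mathcal F}I(F)<\infty$. Then*

$$\sup_{F\in\mathcal F}R_n(\hat f_n,F)\ \sim\ \inf_{\tilde f}\sup_{F\in\mathcal F}R_n(\tilde f,F)\ \sim\ R_n^*\big(N(0,1/I_*)\big).$$

Finally, the range (3) cannot be enlarged.

**THEOREM 4.** *If $\alpha>0$ and $(\alpha,p,q)$ is not admissible, then $R_n^*(F)\ge M^22^{-2j_0s-2}$ for every $n$ and every $F$.*

## 5. Further discussion

When $I(F)<\infty$, the Cauchy–Schwarz inequality gives $2h(0)=-\int\operatorname{sign}(x)h'(x)\,dx\le I(F)^{1/2}$. The efficiency $4h^2(0)/I(F)$ of the median is $2/\pi$ for Gaussian errors and $8/\pi^2$ for Cauchy errors. Theorem 2 shows that robustness does not require this loss.

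Some condition such as (A) is needed to estimate $\bar f$. If $F$ is constant near zero, a small constant can be moved from the errors to $f$ without changing the data or violating the median constraint. Part (ii) of Theorem 2 shows that this difficulty affects only the mean level.

Admissibility enters the proof of Theorem 3 only through Lemma 1 and the positivity of $\delta$ in Lemma 2. Both remain valid, with $\alpha=p=1$ and $q=\infty$, for periodic functions whose supremum and total variation are bounded by a constant. Indeed, in the notation of Lemma 1, such functions have $\sum_t\omega_t\le C$ and $\|\theta_j\|_1\le C2^{-j/2}$. The estimator therefore attains the rate $n^{-2/3}$ over bounded variation balls, although these contain discontinuous functions.

Three limitations should be noted. When $I(F)=\infty$, we prove only that the risk is of smaller order than $n^{-2\alpha/(1+2\alpha)}$, and we do not claim minimaxity. Our results concern integrated risk, and we prove no counterpart of the pointwise Theorem 4 of Brown, Cai and Zhou (2008). The choices in (5) are made for the asymptotic analysis and are not a recommendation for moderate samples.

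## 6. Proofs

We prove Theorems 2 and 3 and Corollary 1 first, then Theorem 4, and finally Theorem 1. Constants may now also depend on the wavelet, $j_0$, $(\alpha,p,q,M)$ and, where (14) is assumed, $\epsilon$. All bounds are uniform over $f\in B$.

In Sections 6.1–6.4 the ball is admissible. Fix $\gamma$ with $\alpha/(1+2\alpha)<\gamma<\min(\alpha,1/2)$. Since $T=n^{1-o(1)}$,

$$\Lambda m\,T^{-2\gamma}=o(N_n/n).\tag{18}$$

Put $w_j=2^{js}\|\theta_j\|_p$. By (13), $|\bar f|$, the $w_j$ and the $|\theta_{j,k}|$ are bounded by $C$ for all $j\ge0$. Hence the truncations in (11) and (12) cannot increase the loss. They also keep the loss below $Cn\lambda^2$, so an event of negligible probability contributes $o(1/n)$ to the risk.

### 6.1. Preparatory results

Regard $[0,1]$ as a circle. Let $A_t$ be an arc of length $C/T$ containing bin $t$ and the support of $\phi_{J,t}$. Let $\omega_t$ be the oscillation of $f$ on $A_t$, and put $v_t=\sqrt T\langle f,\phi_{J,t}\rangle$. Since $\sqrt T\int\phi_{J,t}=1$ and $\sqrt T\int|\phi_{J,t}|\le C$,

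$$|f(x)-v_t|\le C\omega_t\qquad\text{for }x\in A_t.\tag{19}$$

**LEMMA 1.** $\ T^{-1}\sum_t\omega_t^2+\sum_{j\ge J}\|\theta_j\|_2^2\le CT^{-2\gamma}$.

PROOF. Put $\alpha'=\alpha-(1/p-1/2)_+$. By (3), $\alpha'\ge\min(\alpha,1/2)>\gamma$. Comparison of the $\ell_p$ and $\ell_2$ norms gives $\|\theta_j\|_2\le C2^{-j\alpha'}$, which bounds the second sum.

Let $\omega_{j,t}$ be the oscillation of $\sum_k\theta_{j,k}\psi_{j,k}$ on $A_t$. Let $M_{j,t}$ be the largest $|\theta_{j,k}|$ among the wavelets whose support meets $A_t$.

For $j\le J$ we have $\omega_{j,t}\le CT^{-1}2^{3j/2}M_{j,t}$, and each support meets at most $CT2^{-j}$ arcs. Thus

$$\Big(T^{-1}\sum_t\omega_{j,t}^2\Big)^{1/2}\le CT^{-1}2^j\|\theta_j\|_2\le CT^{-1}2^{j(1-\gamma)}.$$

These bounds sum to at most $CT^{-\gamma}$.

For $j>J$ we have $\omega_{j,t}\le C2^{j/2}M_{j,t}$, and each support meets at most $C$ arcs. Thus

$$\Big(T^{-1}\sum_t\omega_{j,t}^2\Big)^{1/2}\le CT^{-1/\max(p,2)}2^{j/2}\|\theta_j\|_p=CT^{-1/\max(p,2)}2^{-j(\alpha-1/p)}w_j.$$

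The sum over $j>J$ is at most $CT^{-\alpha'}$. For $\alpha>1/p$ this is a geometric series, and for $\alpha=1/p$ we use $\sum_jw_j\le C$, which holds because $q\le1$. Minkowski's inequality completes the proof. □

Call a cell *good* if its error vector lies in the set $\mathcal A$ of Theorem 1. Let $\sigma^2$ be the value of $g\mapsto E\zeta_g^2$ at $g=\tilde g$, and put $\vartheta_{j,k}=\sqrt\nu\,\theta_{j,k}$.

**PROPOSITION 1.** *There is an event $\mathcal E_1$, determined by the training cells and with complement of negligible probability, on which*

$$|\hat\sigma^2-\sigma^2|\le1/m,\qquad\sigma^2\le\sigma_n^2(F)+2/m\le C.\tag{20}$$

*Let $\mathcal E_2$ be the event that all estimation cells are good. Its complement has negligible probability, and on $\mathcal E_2$*

$$y=\vartheta+z+e,\qquad\|e\|_2^2\le\bar e^2,\qquad\|z\|_2^2\le\Lambda mT,\tag{21}$$

*where $\bar e^2=\Lambda nT^{-2\gamma}\ge1$ is nonrandom. The vector $z$ is defined on the whole sample space. Conditionally on the training cells, it has the following properties.*

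*(a) Each $z_{j,k}$ has variance $\sigma^2$ and is a sum of independent centered variables bounded by $\Lambda m^{-1/2}$.*

*(b) For each $(j,k)$, the variables $z_{j,k}$ and $z_{j,k'}$ are independent for all but at most $C$ values of $k'$.*

PROOF. By (8), (19) and Theorem 1, on any good cell in bin $t$ the statistic $S_g$ equals

$$v_t+c_g+m^{-1/2}\zeta_g+O(\Lambda\omega_t),\tag{22}$$

uniformly over $g\in\mathcal G$.

Let $\zeta'_{g,t}$ and $\zeta''_{g,t}$ belong to the two training cells of bin $t$, and put $s_0^2(g)=(2T)^{-1}\sum_t(\zeta'_{g,t}-\zeta''_{g,t})^2$. If all training cells are good, then (22), Lemma 1 and Minkowski's inequality give $|\hat s(g)-s_0(g)|\le\Lambda\sqrt m\,T^{-\gamma}$. Also $s_0(g)\le\Lambda$.

The difference $s_0^2(g)-E\zeta_g^2$ is a quadratic polynomial in the $a_l$. Each of its $O(\lambda^4)$ coefficients is an average of $T$ independent centered variables bounded by $\Lambda$. By Hoeffding's inequality, the polynomial is at most $\Lambda T^{-1/2}$ in absolute value throughout $\mathcal G$, except with negligible probability. Hence

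$$\sup_{g\in\mathcal G}|\hat s^2(g)-E\zeta_g^2|\le1/m$$

on an event $\mathcal E_1$ of the stated kind. This implies (20).

Now condition on the training cells, so that $\tilde g$ is fixed. Let $\bar\zeta_t$ be $r^{-1/2}$ times the sum of the $\zeta_{\tilde g}$ over the estimation cells of bin $t$. Put $z=W\bar\zeta$. Then $\|z\|_2^2\le\Lambda rT$, and (a) holds because the rows of $W$ have unit norm. Two rows at the same level have disjoint supports unless their indices are within circular distance $C$, which gives (b).

Finally, $W$ annihilates constants and $\sqrt{mr}\,Wv=\vartheta$. So (22) gives (21), with $\|e\|_2^2\le\Lambda mr\sum_t\omega_t^2\le\Lambda nT^{-2\gamma}$. □

For the rest of this subsection, condition on a training outcome in $\mathcal E_1$. Off $\mathcal E_2$, set $e=0$ and redefine $y$ as $\vartheta+z$. Then (21) holds everywhere, and the estimator is changed only on an event of negligible probability. Write

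$$L_j(g)=\sum_k\{y_{j,k}+g(y_{j,k})-\vartheta_{j,k}\}^2.$$

**PROPOSITION 2.** *For every $j<J$,*

$$EL_j(\hat g_j)\le\min\Big\{EL_j(g_{\lambda-1}),\ \inf_{g\in\mathcal G}EL_j(g)+2m^{-1/4}2^j\Big\}+\Lambda m^{1/4}\bar e^2.$$

PROOF. Suppress the index $j$, and put $N=2^j$ and $\eta=m^{-1/4}$. Expanding the square gives

$$L(g)=\|y-\vartheta\|_2^2+U(g)+2D(g),\qquad D(g)=\sum_k\{(y_k-\vartheta_k)g(y_k)-\hat\sigma^2g'(y_k)\}.$$

Let $\Delta=\sup_{\mathcal G}|D|$ and $Q=(4\Delta-\eta N)_+$. The selection rule ensures that $U(\hat g)\le U(g)+\eta N$ for all $g\in\mathcal G$. It also ensures that either $\hat g=g_{\lambda-1}$ or $U(\hat g)\le U(g_{\lambda-1})-\eta N$. Consequently, for every $g\in\mathcal G$,

$$L(\hat g)\le\min\{L(g_{\lambda-1}),\ L(g)+2\eta N\}+Q.$$

It remains to bound $EQ$. Put

$$D^0(g)=\sum_k\{z_kg(\vartheta_k+z_k)-\sigma^2g'(\vartheta_k+z_k)\}.$$

By (G1), (20) and the Cauchy–Schwarz inequality,

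$$|D(g)-D^0(g)|\le\Lambda\{N/m+\bar e(\sqrt N+\|z\|_2)\}.$$

Write $z_k=\sum_iV_i$ as in (a), and let $\varphi=g(\vartheta_k+\cdot)$. By independence and Taylor's formula,

$$Ez_k\varphi(z_k)=\sum_iEV_i\{\varphi(z_k)-\varphi(z_k-V_i)\}=\sum_iEV_i^2\;E\varphi'(z_k-V_i)+O(\Lambda m^{-1/2}).$$

Replacing $\varphi'(z_k-V_i)$ by $\varphi'(z_k)$ costs a further $O(\Lambda m^{-1/2})$. Hence $|ED^0(g)|\le\Lambda Nm^{-1/2}$. By (b), $\operatorname{Var}D^0(\beta_l)\le\Lambda N$.

Since $D^0$ is linear in $g$, we obtain $4\Delta\le\Lambda Nm^{-1/2}+H$, where

$$H=4\lambda\sum_{|l|\le\lambda^2}|D^0(\beta_l)-ED^0(\beta_l)|+\Lambda\bar e(\sqrt N+\|z\|_2),\qquad EH^2\le\Lambda N\bar e^2.$$

For large $n$, $\Lambda m^{-1/2}\le\eta/2$. Therefore $Q\le(H-\eta N/2)_+\le H^2/(2\eta N)$, and $EQ\le\Lambda m^{1/4}\bar e^2$. □

For $j=j_n+d$, let $G_{n,d}$ be the empirical distribution of $(\vartheta_{j,k})_k$. The definitions give

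$$(u_n2^d)^{\alpha+1/2}\|G_{n,d}\|_p=\sqrt{\nu/n}\;w_j\le w_j.\tag{23}$$

**LEMMA 2.** *Put $p'=\min(p,2)$ and $\delta=p'(\alpha+1/2)-1$, which is positive by (3). For $j=j_n+d<J$ and integers $1\le\tau\le\lambda-1$,*

$$EL_j(g_\tau)\le C2^{j_n}\big(\tau^22^{-\delta d}+2^de^{-c\tau^2}\big)+C\bar e^2.$$

PROOF. For all real $a$ and $x$, (G3) implies

$$\{x+g_\tau(a+x)\}^2\le25\big\{\min(a^2,\tau^2)+x^2\,1(|x|>\tau/2)\big\}.$$

Indeed, the left side equals $a^2$ when $|a|,|x|\le\tau/2$, and it never exceeds $(|x|+2\tau)^2$.

Take $a=\vartheta_{j,k}$ and $x=z_{j,k}+e_{j,k}$. Then

$$x^2\,1(|x|>\tau/2)\le4z_{j,k}^2\,1(|z_{j,k}|>\tau/4)+4e_{j,k}^2.$$

By (a) and Bernstein's inequality, $P(|z_{j,k}|>x)\le2\exp\{-cx\min(x,\lambda)\}$ for $x>0$. Thus $Ez_{j,k}^2\,1(|z_{j,k}|>\tau/4)\le Ce^{-c\tau^2}$. Finally, by (23),

$$\sum_k\min(\vartheta_{j,k}^2,\tau^2)\le\tau^22^j\|G_{n,d}\|_p^{p'}\le C\tau^22^{j_n}2^{-\delta d}.\qquad\square$$

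**LEMMA 3.** *The Bayes risk $b(G,\sigma)$ is nondecreasing in $\sigma$, vanishes at $\sigma=0$, and satisfies*

$$b(G,\sigma)=\inf_{g\in C_c^1}E\{\sigma Z+g(\Theta+\sigma Z)\}^2.$$

*For $\sigma>0$ it is lower semicontinuous in $G$ under weak convergence.*

PROOF. Adding independent noise cannot lower a Bayes risk, and $b(G,0)=0$ is clear. Every rule of finite risk has the form $y+g(y)$ with $g$ square integrable under the law of $\Theta+\sigma Z$. Since $C_c^1$ is dense in that $L^2$ space, the formula follows.

Let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density and $K_i(y)=\int(y-a)^i\varphi_\sigma(y-a)\,dG(a)$. Then $b(G,\sigma)=\int(K_2-K_1^2/K_0)\,dy$. The integrand is nonnegative and, for each $y$, weakly continuous in $G$. Fatou's lemma gives the last assertion. □

### 6.2. The upper bound for the centered function

**PROPOSITION 3.** *We have $\sup_{f\in B}E\|\hat f_n^\circ-f^\circ\|_2^2\le CN_n/n$. Suppose that, along a subsequence, $u_n\to u$ and the error distributions $F_n$ converge weakly to $F$. Then along this subsequence*

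$$\limsup\ \frac n{N_n}\sup_{f\in B}E\|\hat f_n^\circ-f^\circ\|_2^2\le P\big(u,I(F)^{-1/2}\big).$$

PROOF. On $\mathcal E_1\cap\mathcal E_2$, Lemma 1 gives

$$\|\hat f_n^\circ-f^\circ\|_2^2\le\nu^{-1}\sum_{j<J}L_j(\hat g_j)+CT^{-2\gamma}.\tag{24}$$

It therefore suffices to bound $\sum_jEL_j(\hat g_j)$ conditionally on a training outcome in $\mathcal E_1$. By (18), the terms involving $\bar e^2$ in Proposition 2 and Lemma 2 sum over all levels to $o(N_n)$.

Write $j=j_n+d$. Fix an integer $K\ge0$ and put $d_n=\lceil3\delta^{-1}\log_2\lambda\rceil$. We apply Proposition 2 in three ranges.

- For $d\le-K$, compare with $g=0$, for which $EL_j(0)\le2^{j+1}\sigma^2+2\bar e^2$.
- For $K<d\le d_n$, compare with $g_d$ and use Lemma 2. The penalties $2m^{-1/4}2^j$ sum to $o(2^{j_n})$, because $2^{d_n}\le\Lambda$.
- For $d>d_n$, compare with $g_{\lambda-1}$, which carries no penalty. By Lemma 2, these levels contribute at most $C2^{j_n}/\lambda+Cne^{-c\lambda^2}+o(N_n)=o(2^{j_n})$.

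Together these give

$$2^{-j_n}\sum_{d\notin(-K,K]}EL_j(\hat g_j)\le C2^{-K}+C\sum_{d>K}\big(d^22^{-\delta d}+2^de^{-cd^2}\big)+o(1).\tag{25}$$

Taking $K=0$ proves the first assertion.

For the second, note that $\kappa(F_n)\to\kappa(F)$, so the constants are uniform along the sequence. For each $n$, choose $f\in B$ and a training outcome in $\mathcal E_1$ that maximize $N_n^{-1}\sum_jEL_j(\hat g_j)$ to within $o(1)$. Pass to a subsequence that realizes the upper limit.

By (23), the sequence $G_{n,d}$ is tight for each $d$. After a diagonal extraction, we may assume that $G_{n,d}\to G_d$ weakly for every $d\in\mathbb Z$ and that $\sigma\to\sigma_\infty$. By (20) and Theorem 1(iii), $\sigma_\infty\le I(F)^{-1/2}$. By (13), (23) and Fatou's lemma, the sequence $(G_d)$ satisfies (17).

Fix $d$ and $g\in C_c^1$, and let $k$ be uniformly distributed on $\{1,\dots,2^j\}$. By (a) and Lindeberg's theorem, $(\vartheta_{j,k},z_{j,k})$ converges in law to $G_d\otimes N(0,\sigma_\infty^2)$. The variables $z_{j,k}$ have bounded fourth moments. In addition, $2^{-j}\bar e^2\to0$, $g$ is Lipschitz, and $g^{[n]}\to g$ uniformly. Hence

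$$2^{-j}EL_j(g^{[n]})\to E\{\sigma_\infty Z+g(\Theta+\sigma_\infty Z)\}^2,\qquad\Theta\sim G_d.$$

Proposition 2 and Lemma 3 now yield

$$\limsup\,2^{-j}EL_j(\hat g_j)\le b(G_d,\sigma_\infty)\le b\big(G_d,I(F)^{-1/2}\big).$$

Multiply by $u2^d$ and sum over $-K<d\le K$. The result is at most $P(u,I(F)^{-1/2})$. Use (25) for the other levels and let $K\to\infty$. Since $\nu/n\to1$, the assertion follows from (24) and (18). □

### 6.3. The mean level

We first check that $\kappa(F)$ is bounded below on $\mathcal F(\epsilon)$. By (14), $P(\xi_1\le\epsilon)\ge1/2+\epsilon^2$. Choose $A=A(\epsilon)$ with $(1/2+\epsilon^2)\tanh(A-\epsilon)>1/2-\epsilon^2$. Then $E\tanh(\xi_1-A)<0$, so $\mu<A$. Similarly $\mu>-A$. Hence

$$\kappa(F)\ge2\epsilon^2\operatorname{sech}^2(A+\epsilon).\tag{26}$$

**PROPOSITION 4.** *Uniformly over $F\in\mathcal F(\epsilon)$ and $f\in B$,*

$$E(\hat c-\bar f)^2\le CE\|\hat f_n^\circ-f^\circ\|_2^2+o(N_n/n).$$

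*Over any subset of $\mathcal F(\epsilon)$ on which $F(x)=1/2+F'(0)x+o(|x|)$ uniformly as $x\to0$, we have $E(\hat c-\bar f)^2=o(N_n/n)$ uniformly.*

PROOF. Write $Y_t^*=f(x_t^*)+\xi_t^*$. Then $Y_t^*-\hat v_t=\bar f+\xi_t^*+\rho_t$, where

$$\rho_t=\{f(x_t^*)-v_t\}+\sqrt T\langle f^\circ-\hat f_n^\circ,\phi_{J,t}\rangle.$$

The inner products sum to zero over $t$, because $\sum_t\phi_{J,t}$ is constant. Let $\bar\rho$ be the mean of the $\rho_t$, and let $\rho_*$ be their root mean square. By (19), Lemma 1 and Bessel's inequality,

$$|\bar\rho|\le CT^{-\gamma},\qquad\rho_*\le\|\hat f_n^\circ-f^\circ\|_2+CT^{-\gamma}.\tag{27}$$

On $\mathcal E_1\cap\mathcal E_2$, (21) and (G1) give $\sum_jL_j(\hat g_j)\le\Lambda mT+3\bar e^2$. By (24), $\rho_*\le\Lambda m^{-1/2}=o(1)$ on this event.

Condition on the training and estimation cells, with an outcome in $\mathcal E_1\cap\mathcal E_2$. The $\xi_t^*$ are still i.i.d. with law $F$. Put $\bar F(x)=T^{-1}\sum_tF(x-\rho_t)$. Suppose that $x>0$ satisfies

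$$\pm\{\bar F(\pm x)-1/2\}\ge\lambda T^{-1/2}\tag{28}$$

for both signs. Then Hoeffding's inequality gives $|\hat c-\bar f|\le x$, except with probability at most $2e^{-2\lambda^2}$.

For $0<x\le\epsilon$ and any real $\rho$, (14) and monotonicity imply

$$\pm\{F(\pm x-\rho)-1/2\}\ge\epsilon x-|\rho|/\epsilon.$$

Thus (28) holds with $x=\rho_*/\epsilon^2+\lambda T^{-1/2}/\epsilon$, which is $o(1)$. The first assertion follows from (27) and (18), since $\gamma<1/2$.

Under the differentiability condition, fix $0<\eta\le\epsilon/4$. There is a constant $C_\eta$ such that

$$|F(x)-1/2-F'(0)x|\le\eta|x|+C_\eta x^2\qquad\text{for all }x.$$

Also $\epsilon\le F'(0)\le1/\epsilon$. When $x$ and $\rho_*$ are sufficiently small, it follows that

$$\pm\{\bar F(\pm x)-1/2\}\ge\epsilon x-|\bar\rho|/\epsilon-\eta(x+\rho_*)-2C_\eta(x^2+\rho_*^2)\ge\epsilon x/2-|\bar\rho|/\epsilon-2\eta\rho_*.$$

Hence (28) holds with $x=(2/\epsilon)(2\eta\rho_*+|\bar\rho|/\epsilon+\lambda T^{-1/2})$. By (27) and Proposition 3,

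$$E(\hat c-\bar f)^2\le\{C\eta^2+o(1)\}N_n/n,$$

with $C$ independent of $\eta$. Let $\eta\to0$. □

### 6.4. The lower bound and the proofs of Theorems 2 and 3

We use local asymptotic normality in the following form; see Hájek and Šidák (1967, Chapter VI). Suppose that $I=I(F)<\infty$, $\max_i|a_{n,i}|\to0$ and $\sum_ia_{n,i}^2\to1$. Let $\ell_n(x)$ be the likelihood ratio of $(xa_{n,i}+\xi_i)_i$ with respect to $(\xi_i)_i$. Then, under $x=0$ and for each fixed $x$,

$$\log\ell_n(x)=x\Delta_n-x^2I/2+o_P(1),$$

where $\Delta_n$ does not depend on $x$ and converges in law to $N(0,I)$.

For a finitely supported prior $G$, the quadratic Bayes risk for $x$ in this experiment is at least

$$E_0\min_a\sum_xG(\{x\})(a-x)^2\ell_n(x).$$

The minimum is a nonnegative continuous function of the likelihood ratios. By the portmanteau theorem, the lower limit of the Bayes risk is therefore at least its value in the Gaussian limit experiment, namely $b(G,I^{-1/2})$.

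**PROPOSITION 5.** *If $I(F)<\infty$ and $u_n\to u$ along a subsequence, then along it*

$$\liminf\ \frac n{N_n}R_n^*(F)\ge P\big(u,I(F)^{-1/2}\big).$$

*The same bound holds when the estimand is $f^\circ$.*

PROOF. Put $\sigma=I(F)^{-1/2}$. Take a sequence $(G_d)$ satisfying (17), and fix $K$. For $|d|\le K$, multiply $\Theta\sim G_d$ by a number slightly less than one and round the result toward zero on a finite grid. This gives finitely supported laws $G_d'$ for which (17), restricted to $|d|\le K$, is strict. By Lemma 3, we can ensure that $b(G_d',\sigma)\ge b(G_d,\sigma)-\eta$ for any given $\eta>0$.

Define a prior by drawing $\sqrt n\,\theta_{j_n+d,k}$ independently from $G_d'$ for $|d|\le K$. All other coefficients, including $\bar f$, are zero. By the law of large numbers, the prior probability of $B$ tends to one.

Given any estimator, keep its coefficients at these levels and truncate them to an interval $[-C/\sqrt n,C/\sqrt n]$ containing all possible values of the true coefficients. On the support of the prior, the resulting loss is at most the original loss and at most $C2^{j_n}/n$. Hence $R_n^*(F)$ is at least the sum of the Bayes risks of the individual coefficients, minus $o(N_n/n)$.

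To bound the Bayes risk of $x=\sqrt n\,\theta_{j,k}$ from below, reveal all the other coefficients. What remains is the experiment above with $a_{n,i}=n^{-1/2}\psi_{j,k}(i/n)$. The total variation of $\psi_{j,k}^2$ is at most $C2^j$. Hence, uniformly in $k$,

$$\max_ia_{n,i}^2\le C2^j/n\to0,\qquad\Big|\sum_ia_{n,i}^2-1\Big|\le C2^j/n\to0.$$

Applying the preceding bound to the value of $k$ with the smallest Bayes risk gives

$$\liminf\ \frac n{N_n}R_n^*(F)\ge u\sum_{|d|\le K}2^d\{b(G_d,\sigma)-\eta\}.$$

Let $\eta\to0$ and $K\to\infty$, and take the supremum over $(G_d)$. Since $f=f^\circ$ under the prior, the argument applies to both estimands. □

PROOF OF THEOREM 3. By orthogonality,

$$\|\hat f_n-f\|_2^2=\|\hat f_n^\circ-f^\circ\|_2^2+(\hat c-\bar f)^2.\tag{29}$$

Combine (26) with the first assertions of Propositions 3 and 4. □

PROOF OF THEOREM 2. Every subsequence has a further subsequence along which $u_n\to u\in[1/2,1]$. It suffices to argue along such a subsequence.

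Suppose that $I(F)<\infty$, and put $\sigma=I(F)^{-1/2}$. By Propositions 3 and 5, the maximum risk of $\hat f_n^\circ$ and the minimax risk for $f^\circ$, each multiplied by $n/N_n$, converge to $P(u,\sigma)$. This limit is finite by the first assertion of Proposition 3. It is positive, as one sees by taking a small symmetric two-point law for $G_0$ and a point mass at zero for every other $G_d$.

Under (A), the distribution $F$ is differentiable at zero because its density is continuous. Proposition 4, (29) and Proposition 5 then give the same limit for $R_n(\hat f_n,F)$ and $R_n^*(F)$. The law $N(0,\sigma^2)$ satisfies (A) and has Fisher information $I(F)$, so its minimax risks have this limit too. This proves (15) and its analogue for $f^\circ$.

If $I(F)=\infty$, then $P(u,0)=0$. Proposition 3 shows that the maximum risk of $\hat f_n^\circ$ is $o(N_n/n)$. Under (A), the first assertion of Proposition 4 and (29) extend this to $\hat f_n$. □

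PROOF OF COROLLARY 1. Choose $F_n\in\mathcal F$ that nearly maximize $R_n(\hat f_n,F)$. From any subsequence, extract one along which $u_n\to u$ and $F_n\to F\in\mathcal F$ weakly. By Propositions 3 and 4, (29) and Lemma 3, the upper limit of the normalized risk is at most

$$P(u,I(F)^{-1/2})\le P(u,I_*^{-1/2}).$$

By (4), $I(F)=\sup_{g\in C^1_c}\int(2g'-g^2)\,dF$. Thus $I$ is weakly lower semicontinuous and attains its infimum on $\mathcal F$. Proposition 5, applied at a minimizer, gives the matching lower bound. □

### 6.5. Proof of Theorem 4

At any point $x$, at most $C$ of the $\phi_{j,k}(x)$ are nonzero, and they sum to $2^{j/2}$. Hence $c2^j\le\sum_k\phi_{j,k}^2(x)\le C2^j$. For a sufficiently large fixed $L$, it follows that

$$\sum_{j'=j}^{j+L-1}\sum_k\psi_{j',k}^2(x)=\sum_k\phi_{j+L,k}^2(x)-\sum_k\phi_{j,k}^2(x)\ge2^j.$$

The left side has at most $CL$ nonzero terms. So every group of $L$ consecutive levels contains a wavelet with $|\psi_{j',k}(x)|\ge c2^{j'/2}$.

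Fix $n$. Take $j_1>j_0$ so large that the support of a wavelet of level at least $j_1$ contains at most one design point. For each $i$, select such a wavelet at $x=i/n$ from each of $K$ disjoint groups of levels above $j_1$. Let $\chi_i$ be the average of the $K$ functions $\psi_{j',k}/\psi_{j',k}(i/n)$.

Then $\chi_i$ equals one at $i/n$ and zero at the other design points. Since $\alpha\le1/p$, its norm in (13) is at most $CK^{1/q-1}2^{j_1(\alpha-1/p)}$. This can be made arbitrarily small, by increasing $j_1$ if $\alpha<1/p$, and by increasing $K$ if $\alpha=1/p$ and $q>1$.

With $a=M2^{-j_0s-1}$, the function

$$f=a\Big\{\psi_{j_0,1}-\sum_{i=1}^n\psi_{j_0,1}(i/n)\chi_i\Big\}$$

can therefore be made to lie in $B$. It vanishes at every design point, and $\|f\|_2\ge a$ by orthogonality. The functions $f$ and $-f$ give the same law to the data. Every estimator thus has risk at least $a^2$ at one of them. □

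### 6.6. Proof of Theorem 1

Put $\kappa=\kappa(F)$, $\tilde\xi_i=\xi_i-\mu$ and $V=\hat\mu(\xi)-\mu$. Since $\operatorname{sech}^2(y-x)\ge e^{-2|x|}\operatorname{sech}^2y$, integration gives

$$E\tanh(\tilde\xi_1-x)\le-\kappa x/3,\qquad E\tanh(\tilde\xi_1+x)\ge\kappa x/3,\qquad0\le x\le1.$$

Monotonicity of the estimating equation and Hoeffding's inequality then yield

$$P(|V|>x)\le2\exp(-m\kappa^2x^2/18),\qquad0<x\le1.\tag{30}$$

Let $\mathcal A$ be the set on which $|V|\le\lambda m^{-1/2}$ and

$$\Big|\frac1m\sum_i\beta_l(\tilde\xi_i)-E\beta_l(\tilde\xi_1)\Big|\le\lambda m^{-1/2}\qquad\text{for all }|l|\le\lambda^2.$$

Its complement has negligible probability, by (30) and Hoeffding's inequality. Integrating (30) also gives $mEV^21_{\mathcal A}\le C$. Define

$$\eta_g=\sqrt m\,\{S_g(\xi)-\mu-Eg(\tilde\xi_1)\}1_{\mathcal A},\qquad\zeta_g=\eta_g-E\eta_g,\qquad c_g=\mu+Eg(\tilde\xi_1)+m^{-1/2}E\eta_g.$$

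These are affine in $g$. By (G1) and the definition of $\mathcal A$, $|\eta_g|\le\Lambda$. This proves (i).

Taylor's formula gives

$$\begin{aligned}S_g(\xi)-\mu-Eg(\tilde\xi_1)={}&V\{1-Eg'(\tilde\xi_1)\}+\frac1m\sum_i\{g(\tilde\xi_i)-Eg(\tilde\xi_1)\}\\&-\frac Vm\sum_i\{g'(\tilde\xi_i)-Eg'(\tilde\xi_1)\}+O(\Lambda V^2).\end{aligned}$$

After multiplication by $1_{\mathcal A}$, the last two terms have $L^2$ norm at most $\Lambda/m$. Therefore

$$(E\zeta_g^2)^{1/2}\le(E\eta_g^2)^{1/2}\le C|1-Eg'(\tilde\xi_1)|+\{Eg^2(\tilde\xi_1)\}^{1/2}+\Lambda m^{-1/2}.\tag{31}$$

Taking $g=0$ proves (ii).

Now let $F_n\to F$ weakly. The function $x\mapsto\int\tanh(y-x)\,dF(y)$ is strictly decreasing and is the pointwise limit of its analogues for $F_n$. Hence $\mu(F_n)\to\mu(F)$, and then $\kappa(F_n)\to\kappa(F)$. In particular, the constants in (31) are uniform along the sequence.

Take $g_*\in C_c^1$ with $\int g_*'\,dF=1$, and put $g=g_*(\cdot+\mu(F))$. Apply (31) to $g^{[n]}$ under $F_n$. By (G2) and weak convergence, the first term on the right tends to zero and the second tends to $(\int g_*^2\,dF)^{1/2}$. Thus

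$$\limsup_n\sigma_n^2(F_n)\le\int g_*^2\,dF.$$

Taking the infimum over $g_*$ and using (4) proves (iii). □
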